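# A short proof of the core decomposition theorem on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Thuswaldner, Yao and Zhang proved that every compact subset $K$ of a closed surface has a finest monotone decomposition with Peano quotient, and that this decomposition is generated by the Schönflies relation. We give a short proof that works with real functions instead of decompositions. Call a continuous function $h\colon K\to\mathbb R$ *tame* if, for all $a<b$, only finitely many components of $h^{-1}[a,b]$ are mapped onto $[a,b]$. We show that $h$ is tame exactly when it respects the Schönflies relation, and the theorem follows formally. The same method shows that branched coverings map atoms *onto* atoms.

## 1. Introduction

A *compactum* is a compact metric space, and a *continuum* is a nonempty connected compactum. A *Peano compactum* is a compactum whose components are locally connected and which has, for each $\varepsilon>0$, only finitely many components of diameter greater than $\varepsilon$. A *Peano decomposition* of a compactum is an upper semicontinuous (usc) decomposition into continua whose quotient is a Peano compactum. A Peano decomposition that refines all others is the *core decomposition*, and its elements are the *atoms*.

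Throughout, $S$ is a closed connected surface, orientable or not, and $K\subset S$ is compact. Limits of compact sets are taken in the Hausdorff metric. We write $C(Y)$ for the set of continuous real functions on $Y$.

**Definition** [LTYZ, Definitions 2.1 and 2.2]. Let $Q\subset S$ be a closed topological disc, and let $I_1,I_2\subset\partial Q$ be disjoint closed arcs with $K\cap\partial Q\subset I_1\cup I_2$. Suppose that distinct components $Q_1,Q_2,\dots$ of $K\cap Q$, each meeting both $I_1$ and $I_2$, converge to $Q_\infty$. We then call $Q_\infty$ a *Schönflies continuum*.

The *Schönflies relation* $R_K$ consists of the diagonal of $K\times K$ and all pairs $(x,y)$ with $x\in Q_\infty\cap I_1$ and $y\in Q_\infty\cap I_2$ for some such data. The smallest closed equivalence relation on $K$ containing $R_K$ is denoted by $\sim$.

**Theorem A** [LTYZ, Theorem 2.3]. *The classes of $\sim$ form a Peano decomposition of $K$, and it refines every Peano decomposition of $K$.*

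### Previous work

Blokh, Curry and Oversteegen constructed the finest models of unshielded planar continua and compacta [BCO1, BCO2]. Loridant, Luo and Yang introduced the Schönflies relation, proved Theorem A for all planar compacta, and showed that core decompositions need not exist in $\mathbb R^3$ [LLY]. The theorem for closed surfaces is due to Luo, Thuswaldner, Yao and Zhang [LTYZ]. Theirs is the only earlier proof I know of in this generality.

That proof first develops a set of tools:

- arc-separation lemmas, proved with brick-wall tilings and Torhorst's theorem;
- a trapping lemma;
- two reformulations of $R_K$, one of them imported from the planar theory;
- a counting lemma for decomposition elements that have no planar neighbourhood.

It then gives three separate geometric arguments, for connectedness of the classes, for the Peano property, and for minimality.

### What is new

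Let $Y$ be a compactum, $h\in C(Y)$ and $a<b$. An *$[a,b]$-crossing* of $h$ is a component of $h^{-1}[a,b]$ that $h$ maps onto $[a,b]$. We call $h$ **tame** if it has only finitely many $[a,b]$-crossings for each $a<b$.

All three parts of Theorem A follow from one new statement about a single function.

**Theorem B.** *For $h\in C(K)$ the following are equivalent.*

1. *$h$ is tame.*
2. *$h$ is constant on every Schönflies continuum.*
3. *$h(x)=h(y)$ for all $(x,y)\in R_K$.*

The proof has two geometric ingredients, both short Euler characteristic counts (Lemmas 2 and 4). It uses none of the tools listed above. It does not assume the planar case, and it never examines how decomposition elements sit in the surface. The complete proof of Theorem A occupies Sections 2–5.

The method also gives a stronger form of the second main theorem of [LTYZ].

**Theorem C.** *Let $L$ and $K$ be compact subsets of closed surfaces, and let $f\colon L\to K$ be a continuous open surjection with finite fibres. Then $f$ maps every atom of $L$ onto an atom of $K$. In particular, this holds if $f\colon S'\to S$ is a branched covering of closed surfaces and $L=f^{-1}(K)$.*

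In [LTYZ, Theorem 2.5], "into" is proved for branched coverings and "onto" for unbranched ones. For branched self-coverings of the sphere, "onto" is due to Luo, Yang and Yao [LYY, Theorem 1.1].

### Sources of ideas

Tameness is an intrinsic version of the "Schönflies condition" of [LLY], which amounts to tameness of the linear functions on a planar compactum. Lemma 1(a) is the corresponding version of [LLY, Theorem 3]. Lemma 2 replaces the trapping lemma of [LTYZ], and its proof is in the spirit of Moore's triod theorem [M]. Lemma 4 is a form of the classical fact that many disjoint essential curves on a surface must include parallel ones; [LTYZ] also uses Euler characteristic, in its counting lemma. Passing to components of classes in Section 3, and lifting continua in Section 6, are devices used in [LTYZ].

## 2. Standard facts

**(F1)** Every sequence of nonempty closed subsets of a compactum has a convergent subsequence. Limits of continua are continua, and continuous maps commute with limits [N, Chapter IV].

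**(F2)** The usc decompositions of a compactum correspond to its closed equivalence relations, and their quotients are compacta [N, Chapter III]. The components of the elements of a usc decomposition again form a usc decomposition [N, Lemma 13.2]. A continuous surjection of compacta is *monotone* if its fibres are connected. In that case preimages of continua are continua.

**(F3)** *Let a continuum $C$ be covered by closed sets $A,N,B$ with $A\cap B=\emptyset$. If $C$ meets both $A$ and $B$, then so does some component of $C\cap N$.*

This is a form of the cut wire theorem [N, Theorem 5.2]. If no such component existed, that theorem would split $C\cap N$ into disjoint closed sets $E\supset C\cap N\cap A$ and $E'\supset C\cap N\cap B$. Then $E\cup(C\cap A)$ and $E'\cup(C\cap B)$ would disconnect $C$.

Taking $A=\{h\le a\}$, $N=h^{-1}[a,b]$ and $B=\{h\ge b\}$ gives the following special case.

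**(F4)** *If $h$ is continuous on a continuum $C$ and $h(C)\supset[a,b]$, where $a<b$, then some subcontinuum of $C$ has image exactly $[a,b]$.*

**(F5)** The complete bipartite graph $K_{3,k}$ does not embed in $S$ if $k>6-2\chi(S)$. Indeed, an embedding with $r$ faces satisfies Euler's inequality $(k+3)-3k+r\ge\chi(S)$. It also satisfies $4r\le 6k$, since every face has at least four sides. See [MT, Chapters 3 and 4].

We also use the Stone–Weierstrass and Sard theorems and textbook surface topology: smoothability of $S$, collars and tubular neighbourhoods, and the classification of surfaces. By the classification, a compact connected surface with $b$ boundary circles has $\chi\le 2-b$, with equality only for the sphere with $b$ holes.

## 3. Theorem B implies Theorem A

**Lemma 1.** *Let $Y$ be a compactum.*

*(a) $Y$ is a Peano compactum if and only if every $h\in C(Y)$ is tame.*

*(b) If $\pi\colon K\to Y$ is monotone and $h\in C(Y)$, then $h$ is tame if and only if $h\circ\pi$ is tame.*

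*Proof.* (a) Let $Y$ be a Peano compactum, and suppose that $h$ has infinitely many $[a,b]$-crossings. By uniform continuity their diameters are bounded away from $0$, so infinitely many of them lie in one component $Y_0$ of $Y$. In each of these choose a point where $h=(a+b)/2$, and let $y\in Y_0$ be an accumulation point of the chosen points. There is a connected neighbourhood of $y$ in $Y_0$ on which $a<h<b$. It meets two different components of $h^{-1}[a,b]$, which is impossible.

Conversely, suppose that every $h\in C(Y)$ is tame. Fix $y\in Y$ and $r>0$, and put $h=d(y,\cdot)$. Call a component of the ball $\{h\le r\}$ *long* if its image under $h$ contains $[r/2,r]$. By (F4), each long component contains an $[r/2,r]$-crossing, so there are only finitely many long components. They are closed, so $y$ has a neighbourhood $U\subset\{h<r/2\}$ that misses every long component not containing $y$.

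Let $Y_0$ be a component of $Y$ of diameter greater than $2r$. It is not contained in the ball. By (F3) with $A=\{z\}$, $N=\{h\le r\}$ and $B=\{h\ge r\}$, every point $z\in Y_0\cap U$ lies in a long component. Hence
$$Y_0\cap U\ \subset\ \text{the component of }\{h\le r\}\text{ containing }y. \tag{$*$}$$
In particular, $U$ meets at most one component of $Y$ of diameter greater than $2r$. Finitely many such sets $U$ cover $Y$, so there are only finitely many such components. Taking $r$ small in $(*)$ shows that each point of a nondegenerate component $Y_0$ has arbitrarily small connected neighbourhoods in $Y_0$. So $Y_0$ is locally connected.

(b) By (F2), the $[a,b]$-crossings of $h\circ\pi$ are exactly the preimages of those of $h$. ∎

*Proof of Theorem A, assuming Theorem B.* Let $\pi\colon K\to Y=K/{\sim}$ be the quotient map. For every $h\in C(Y)$, the function $h\circ\pi$ satisfies condition (3) of Theorem B. It therefore also satisfies (1) and (2).

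*The classes are continua.* Since $C(Y)$ separates points, (2) shows that every Schönflies continuum lies in one class of $\sim$. Being connected, it lies in one component of that class. By (F2), the components of the classes thus define a closed equivalence relation containing $R_K$. By minimality this relation is $\sim$, so $\pi$ is monotone.

*The quotient is a Peano compactum.* By (1) and Lemma 1(b), every $h\in C(Y)$ is tame. Now apply Lemma 1(a).

*The decomposition is the finest.* Let $\pi'\colon K\to Y'$ be the quotient map of any Peano decomposition. By Lemma 1, $h\circ\pi'$ is tame for every $h\in C(Y')$, so it satisfies (3). Hence the closed equivalence relation $\{(x,y):\pi'(x)=\pi'(y)\}$ contains $R_K$, and therefore contains $\sim$. ∎

In Theorem B the implication (2)⇒(3) is trivial. We prove (1)⇒(2) in Section 4 and (3)⇒(1) in Section 5.

## 4. Tame functions are constant on Schönflies continua

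Let $(P_n)$ be a sequence of pairwise disjoint subcontinua of $K$, and let $F\subset K$ be finite. We say that $(P_n)$ is **pinned at $F$** if for every compact set $Z\subset K\setminus F$ there is an $n_0$ such that

> for all $n\ge n_0$, every component of $Z$ that meets $P_n$ is contained in $P_n$.

Informally, the $P_n$ are attached to the rest of $K$ only near $F$. The property passes to subsequences.

**Lemma 2 (two-point lemma).** *Let $M\subset S$ be a compact surface with boundary, not necessarily connected. Let $P_1,P_2,\dots$ be distinct components of $K\cap M$ that meet $\partial M$, and suppose that $P_n\cap\partial M\to F$. Then $F$ has at most two points, and $(P_n)$ is pinned at $F$.*

*Proof.* Suppose that $F$ contains three points. Choose disjoint closed arcs $E_1,E_2,E_3\subset\partial M$ that are neighbourhoods of these points in $\partial M$. All but finitely many $P_n$ meet all three arcs.

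Given any $k$, take $k$ of these continua and enlarge them to pairwise disjoint connected open subsets of $M$. Each of these open sets is a connected surface. So it contains a triod (a copy of the letter Y) that has one end on each $E_j$ and otherwise avoids $\partial M$. Attach an abstract collar $\partial M\times[0,1]$ to $M$ along $\partial M\times\{0\}$. In each rectangle $E_j\times[0,1]$, join the $k$ ends on $E_j$ to one interior point by straight segments. This embeds $K_{3,k}$ in the collared surface, which is homeomorphic to $M\subset S$. For large $k$ this contradicts (F5). So $|F|\le2$.

Now let $Z\subset K\setminus F$ be compact. For all large $n$ we have $P_n\cap\partial M\cap Z=\emptyset$. Fix such an $n$, and let $C$ be a component of $Z$ that contains a point $z\in P_n$. Then $z\in\operatorname{int}M$.

Suppose that $C\not\subset M$. By (F3) with $A=\{z\}$, $N=M$ and $B=S\setminus\operatorname{int}M$, some continuum in $C\cap M$ joins $z$ to $\partial M$. This continuum lies in $P_n\cap Z$, contradicting the choice of $n$. So $C\subset K\cap M$, and hence $C\subset P_n$. ∎

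**Lemma 3.** *If $(P_n)$ is pinned at a finite set $F$ and $P_n\to P_\infty$, then every tame $h\in C(K)$ is constant on $P_\infty$.*

*Proof.* Otherwise $h(P_\infty)$ is a nondegenerate interval. In its interior choose an interval $[a,b]$, with $a<b$, that misses the finite set $h(F)$. For large $n$ we have $h(P_n)\supset[a,b]$, so $P_n$ meets an $[a,b]$-crossing by (F4). By pinning, applied to $Z=h^{-1}[a,b]$, this crossing is contained in $P_n$ for large $n$. The $P_n$ are disjoint, so $h$ has infinitely many $[a,b]$-crossings, a contradiction. ∎

*Proof of (1)⇒(2).* Let $Q$ and $Q_n\to Q_\infty$ be as in the definition of a Schönflies continuum. Pass to a subsequence along which $Q_n\cap\partial Q$ converges. Apply Lemma 2 with $M=Q$, and then Lemma 3. ∎

## 5. Functions that respect the Schönflies relation are tame

Put $m=4-\chi(S)\ge2$, and fix a smooth structure on $S$.

**Lemma 4 (separating annuli).** *Let $g\colon S\to\mathbb R$ be smooth, with $1,\dots,m$ regular values. Let $p,q\in S$ satisfy $g(p)<1$ and $g(q)>m$. Then there are an integer $i$ and compact sets $W,N,B$ covering $S$ such that:*

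- *$W$ and $B$ are disjoint neighbourhoods of $p$ and $q$ respectively, and $p,q\notin N$;*
- *$N$ is a finite disjoint union of smooth closed annuli;*
- *each of these annuli meets $W$ exactly in one boundary circle, on which $g=i$, and meets $B$ exactly in the other, on which $g=i+1$.*

*Proof.* For $1\le i\le m$, let $A_i$ be the component of the compact surface $\{g\le i\}$ that contains $p$. The compact surface $S\setminus\operatorname{int}A_i$ has finitely many components, and each of them meets $A_i$ because $S$ is connected. Let $B_i$ be the one containing $q$, and let $W_i$ be the union of $A_i$ with all the others.

Then $W_i$ and $B_i$ are compact *connected* surfaces that cover $S$ and contain $p$ and $q$, respectively, in their interiors. They intersect in their common boundary $\Gamma_i$, a nonempty union of circles in $g^{-1}(i)$.

For $i<m$ we have $A_i\subset\operatorname{int}A_{i+1}$. So the connected set $B_{i+1}$, which contains $q$, misses $A_i$, and therefore $B_{i+1}\subset\operatorname{int}B_i$. Hence $N_i=B_i\cap W_{i+1}$ is a compact surface with boundary $\Gamma_i\cup\Gamma_{i+1}$.

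Every component of $N_i$ meets $\Gamma_i$, because $W_{i+1}=W_i\cup N_i$ is connected. It also meets $\Gamma_{i+1}$, because $B_i=N_i\cup B_{i+1}$ is connected. So it has at least two boundary circles. It therefore has $\chi\le0$, with equality only if it is an annulus joining $\Gamma_i$ to $\Gamma_{i+1}$.

Euler characteristic is additive under gluing along circles. If every $N_i$ had $\chi(N_i)\le-1$, we would get
$$\chi(S)=\chi(W_1)+\sum_{i=1}^{m-1}\chi(N_i)+\chi(B_m)\le 1-(m-1)+1=\chi(S)-1.$$
So $\chi(N_i)=0$ for some $i$. Take $W=W_i$, $N=N_i$ and $B=B_{i+1}$. ∎

*Proof of (3)⇒(1).* Suppose that $h\in C(K)$ is not tame. We find $(x,y)\in R_K$ with $h(x)\ne h(y)$. After composing $h$ with an affine map of $\mathbb R$, we may assume that it has infinitely many $[-1,m+2]$-crossings.

**Step 1: a pinned sequence.** By Stone–Weierstrass there is a smooth $g\colon S\to\mathbb R$ with $|g-h|<\tfrac12$ on $K$. By Sard's theorem, after adding a small constant we may also assume that every integer is a regular value of $g$. Let $M=g^{-1}[0,m+1]$. This is a compact surface with boundary $g^{-1}\{0,m+1\}$.

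By (F4), each $[-1,m+2]$-crossing of $h$ contains a continuum that $g$ maps onto $[0,m+1]$. The component of $K\cap M$ containing this continuum lies in the same crossing, because $K\cap M\subset h^{-1}[-1,m+2]$. So $K\cap M$ has distinct components $P_1,P_2,\dots$ with $g(P_n)=[0,m+1]$.

Pass to a subsequence with $P_n\cap\partial M\to F$. The set $F$ contains points $p$ and $q$ with $g(p)=0$ and $g(q)=m+1$. By Lemma 2, $F=\{p,q\}$ and $(P_n)$ is pinned at $\{p,q\}$.

**Step 2: an annulus.** Take $i,W,N,B$ from Lemma 4. For large $n$, the continuum $P_n$ meets both $W$ and $B$. By (F3), it contains a continuum in $N$ that meets both $W$ and $B$. Let $C_n$ be the component of $K\cap N$ containing this continuum. By pinning, applied to $Z=K\cap N$, we have $C_n\subset P_n$ for large $n$. So these $C_n$ are distinct, and infinitely many of them lie in one annulus $X$ of $N$.

Let $J\subset g^{-1}(i)$ and $J'\subset g^{-1}(i+1)$ be the boundary circles of $X$. After passing to a subsequence and renumbering, we have distinct components $C_0,C_1,C_2,\dots$ of $K\cap X$ that meet both $J$ and $J'$ and converge to a continuum $C_\infty\subset K\cap X$. Since $C_\infty$ is connected, it meets at most one $C_n$. Discarding that one, we may assume that it meets none.

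**Step 3: cutting the annulus open.** The set $T=C_\infty\cup\bigcup_{n\ge1}C_n$ is compact and misses $C_0$. Let $O$ be the component of $X\setminus T$ containing $C_0$. It is open in $X$ and meets both $J$ and $J'$. It is not contained in $K$, for otherwise $O=C_0$ would be a proper open and closed subset of $X$. So the open set $O\setminus K$ contains a point $w\notin\partial X$.

In the connected surface $O$, choose a smooth arc from $J$ to $J'$ that passes through $w$ and meets $\partial X$ only at its ends, transversally. Remove from $X$ a thin, relatively open band around this arc. What remains is a closed disc $Q$. If the band is thin enough, then $T\subset Q$, and each of the two sides of the band contains a small open arc near $w$ that misses $K$.

In cyclic order, $\partial Q$ consists of $Q\cap J$, one side of the band, $Q\cap J'$, and the other side. Deleting the two small open arcs therefore leaves disjoint closed arcs $I_1\supset Q\cap J$ and $I_2\supset Q\cap J'$ with $K\cap\partial Q\subset I_1\cup I_2$.

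For $n\ge1$, the set $C_n$ is a component of $K\cap X$ that lies in $Q$, so it is a component of $K\cap Q$. It meets both $I_1$ and $I_2$. Choose $x\in C_\infty\cap J$ and $y\in C_\infty\cap J'$. Then $(x,y)\in R_K$. Since $g(x)=i$ and $g(y)=i+1$, we have
$$h(x)<i+\tfrac12<h(y). \qquad ∎$$

This completes the proofs of Theorems B and A.

## 6. Atoms under open maps

For $h\in C(K)$, the relation $h(x)=h(y)$ is a closed equivalence relation. So condition (3) of Theorem B says that $h$ is constant on the classes of $\sim$. This gives a description of the atoms that does not mention the surface.

**Corollary 5.** *A function $h\in C(K)$ is tame if and only if it is constant on every atom. Every atom is the zero set of a nonnegative tame function.*

For the second assertion, take the distance to the atom in the quotient $K/{\sim}$.

We also need Whyburn's theorem [N, Theorem 13.14]: *if $f\colon L\to K$ is a continuous open surjection of compacta and $C\subset K$ is a continuum, then $f$ maps each component of $f^{-1}(C)$ onto $C$.* If $f$ has finite fibres, it follows that $f^{-1}(C)$ has finitely many components.

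*Proof of Theorem C.* Let $\delta$ be an atom of $L$.

*The set $f(\delta)$ lies in one atom.* Let $h\in C(K)$ be tame. Every $[a,b]$-crossing of $h\circ f$ is a component of $f^{-1}(C)$ for some $[a,b]$-crossing $C$ of $h$. So $h\circ f$ is tame, and hence constant on $\delta$. Thus every tame function on $K$ is constant on $f(\delta)$. By Corollary 5, $f(\delta)$ lies in one atom.

*The set $f(\delta)$ is a union of atoms.* Let $u\ge0$ be a tame function on $L$ with zero set $\delta$. Define
$$v(z)=\min\{u(z'):f(z')=z\},\qquad z\in K.$$
The sets $\{v\le t\}=f(\{u\le t\})$ are closed and the sets $\{v<t\}=f(\{u<t\})$ are open, so $v$ is continuous. Its zero set is $f(\delta)$. By Theorem B and Corollary 5, it suffices to show that $v$ is constant on each Schönflies continuum $Q_\infty=\lim Q_n$ of $K$. By Lemma 2, after passing to a subsequence, $(Q_n)$ is pinned at a finite set $F$.

Let $x,y\in Q_\infty$, and choose $x'\in f^{-1}(x)$ with $u(x')=v(x)$. Since $f$ is open, there are points $x_n'\to x'$ with $f(x_n')\in Q_n$. Let $Q_n'$ be the component of $f^{-1}(Q_n)$ containing $x_n'$, and pass to a subsequence with $Q_n'\to Q_\infty'$. Then $x'\in Q_\infty'$. Whyburn's theorem gives $f(Q_n')=Q_n$, so $f(Q_\infty')=Q_\infty$.

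The sequence $(Q_n')$ is pinned in $L$ at the finite set $f^{-1}(F)$. Indeed, if $Z\subset L\setminus f^{-1}(F)$ is compact, then $f(Z)\subset K\setminus F$ is compact. So for all large $n$, every component $C$ of $Z$ that meets $Q_n'$ satisfies $f(C)\subset Q_n$, and hence $C\subset Q_n'$.

By Lemma 3, $u$ is constant on $Q_\infty'$. This set contains $x'$ and a preimage of $y$, so $v(y)\le u(x')=v(x)$. By symmetry, $v(x)=v(y)$.

Finally, a branched covering of closed surfaces is an open surjection with finite fibres, and so is its restriction $f^{-1}(K)\to K$. ∎

## References

[BCO1] A. Blokh, C. Curry and L. Oversteegen, *Locally connected models for Julia sets*, Adv. Math. 226 (2011); arXiv:0809.3754.

[BCO2] A. Blokh, C. Curry and L. Oversteegen, *Finitely Suslinian models for planar compacta with applications to Julia sets*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1009.1565.

[LLY] B. Loridant, J. Luo and Y. Yang, *A core decomposition of compact sets in the plane*, Adv. Math. 343 (2019); arXiv:1712.06300.

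[LTYZ] J. Luo, J. Thuswaldner, X.-T. Yao and S. Zhang, *Atoms of compacta on closed surfaces*, arXiv:2603.27054 (2026).

[LYY] J. Luo, Y. Yang and X.-T. Yao, *A model for planar compacta and rational Julia sets*, arXiv:2209.03773.

[M] R. L. Moore, *Concerning triods in the plane and the junction points of plane continua*, Proc. Nat. Acad. Sci. USA 14 (1928), 85–88.

[MT] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[N] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.
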